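\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Mb}{\textup{Mb}}
\newcommand{\tc}{\widetilde{c}}

\title{The Gram determinant of the M\"obius band}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Qi Chen's conjectured product formula for the Gram determinant of type $\Mb$. This is the determinant of the pairing that glues two crossingless connections on the M\"obius band to a system of curves on the Klein bottle. We regard the connections as a module over the skein category of the annulus, and we split this module using the arc insertion functor. We then realize its summands in spin chains by means of twisted traces on a $q$-oscillator algebra. This expresses the pairing, with all five curve weights free, as a vertex model. The proof also gives the determinant for the connections with at most $m$ arcs through the crosscap, for every $m$. The case $m=1$ was conjectured by Ibarra and Montoya-Vega.
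\end{abstract}

\maketitle

\section{Introduction}

In \cite{Lic} Lickorish based a construction of $3$-manifold invariants on a bilinear form on the crossingless connections between $2n$ points on the boundary of a disc. Two connections are glued to a system of circles on the sphere, and each circle receives a weight $d$. The determinant of this form, the Gram determinant of type $A$, is a product of Chebyshev polynomials \cite{Wes,DGG}. Its analogue for the annulus, the Gram determinant of type $B$, was computed in \cite{MS,CP} and in greater generality in \cite{GL}. This paper treats the M\"obius band.

Let $\Mb_n$ be the set of isotopy classes of crossingless connections between $2n$ points on the boundary of a M\"obius band. It has $\sum_{k=0}^n\binom{2n}{k}$ elements. Two connections, drawn on two copies of the band, glue to a system of disjoint simple closed curves on the Klein bottle. There are five isotopy classes of such curves, to which one assigns weights $d,w,x,y,z$ (see Definition \ref{def:form}). The pairing of the two connections is the product of the weights of the curves. The determinant $\Delta_n$ of the resulting matrix is the \emph{Gram determinant of type $\Mb$}.

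Przytycki proposed the study of $\Delta_n$, and in 2009 Qi Chen conjectured a closed formula for it (see \cite{BIMP,IM,CIM}). Let $T_k$ be the Chebyshev polynomial with $T_k(u+u^{-1})=u^k+u^{-k}$, and set
\begin{equation}\label{eq:eps}
\varepsilon_k:=\begin{cases}xy&\text{if $k$ is odd},\\ 2-z&\text{if $k$ is even}.\end{cases}
\end{equation}
After collecting equal factors, Chen's formula reads
\begin{equation}\label{eq:chen}
\begin{split}
\Delta_n=\prod_{k=1}^n\Bigl[&\bigl(T_k(d)+(-1)^kz\bigr)\,\bigl(T_{2k}(d)-2\bigr)^{k-1}\\
&\times\Bigl(\bigl(T_k(d)-(-1)^kz\bigr)T_k(w)-2\varepsilon_k\Bigr)\Bigr]^{\binom{2n}{n-k}}.
\end{split}
\end{equation}
Ibarra and Montoya-Vega \cite{IM} considered the smaller determinant, of type $(\Mb)_1$, in which at most one arc passes through the crosscap. They conjectured a product formula for it as well. As far as we know, the earlier results on these two conjectures consist of computations for small $n$ and proofs that some of the predicted factors divide the determinants; we refer to \cite{BIMP,IM,CIM}.

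We prove both conjectures. More generally we compute, for all $0\leq m\leq n$, the Gram determinant of the connections with at most $m$ arcs through the crosscap (Theorem \ref{thm:main}).

Our starting point is the skein category $\cS$ of the annulus and its arc insertion functor $\cI$, constructed by Al Qasimi and Stokman \cite{AS}. Attaching annuli to the M\"obius band turns the spaces spanned by the sets $\Mb_n$ into a module over $\cS$. Repeated arc insertion into the noncontractible loop gives a natural endomorphism of this module, and its eigenvalues distinguish the numbers of arcs through the crosscap. This reduces $\Delta_n$ to the annular Gram determinants of Graham and Lehrer \cite{GL} and one scalar $\gamma_k$ for each $k\geq1$. The scalar is the norm of a lowest weight vector, in the sense of Jones \cite{Jo}, and it does not depend on $n$.

The main step is to show that
\begin{equation}\label{eq:gamma}
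\gamma_k=T_k(w)-\frac{2\varepsilon_k}{T_k(d)-(-1)^kz}.
\end{equation}
For this we map the module to spin chains, using the classical representation of loops by oriented loops \cite{BKW,PS}. In the sectors of positive spin, the crosscap goes to the antipodally entangled state that appears in the work of Caetano and Komatsu \cite{CK}. In the sector of spin zero that state only accommodates the weights $z=2$ and $x=y=0$. We replace it by a matrix product state, defined by a twisted trace on a $q$-oscillator algebra, which accommodates all weights. Traces of products of $q$-oscillators are familiar from the construction of $R$-matrices, see for instance \cite{BS}. We obtain an expression for the Klein bottle pairing as a sum over spin sectors (Proposition \ref{prop:sectors}), which can be compared with the formulas of \cite{DSZ} on the torus. Formula \eqref{eq:gamma} then follows because every trace on a $q$-Weyl algebra factors through a commutative quotient.

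The sections are arranged as follows. Section \ref{sec:annulus} recalls the skein category and the annular Gram determinants. In Section \ref{sec:mobius} we define the M\"obius module and present it by generators and relations. In Section \ref{sec:lowest} we construct its lowest weight vectors. The spin modules are recalled in Section \ref{sec:spin}, and the crosscap states are constructed in Section \ref{sec:crosscap}. In Section \ref{sec:main} we compute $\gamma_k$ and prove the determinant formula.

\section{The annular Gram determinants}\label{sec:annulus}

Fix complex numbers $A,\eta,w,x,y$ that are algebraically independent over $\mathbb{Q}$, and put
\[
q:=A^2,\qquad \xi:=\eta^2,\qquad d:=-q-q^{-1},\qquad z:=\xi+\xi^{-1}.
\]
Then $d,w,x,y,z$ are algebraically independent as well. An identity in $\mathbb{Z}[d,w,x,y,z]$ may therefore be verified at these values. Note that $q^k+q^{-k}=(-1)^kT_k(d)$.

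Let $\mathbb{A}=\{\zeta\in\C \mid 1\leq|\zeta|\leq2\}$. When a boundary circle carries $n$ marked points, we place the $i$th point at angle $2\pi(i-\frac12)/n$. We call the segment $[1,2]\subset\mathbb{A}$ the \emph{seam}.

The skein category $\cS$ of \cite{AS} has the nonnegative integers as objects. The space $\textup{Hom}_{\cS}(m,n)$ is spanned by tangle diagrams in $\mathbb{A}$ with $m$ inner and $n$ outer endpoints, modulo the Kauffman bracket relations with parameter $A$. (In \cite{AS} this parameter is written $t^{1/4}$.) A contractible loop has value $d$. The composition $DE$ is obtained by placing $E$ inside $D$. By \cite[\S4]{AS}, the space $\textup{Hom}_{\cS}(m,n)$ has a basis consisting of the isotopy classes of \emph{affine $(m,n)$-diagrams}, the diagrams without crossings and without contractible loops.

We need the following affine diagrams.
\begin{enumerate}
\item[{\bf a.}] The noncontractible loop $X\in\textup{End}_{\cS}(0)$.
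\item[{\bf b.}] For $n\geq1$ the rotation $\rho\in\textup{End}_{\cS}(n)$. It moves each point one step counterclockwise, so that the strand from the inner point $n$ to the outer point $1$ crosses the seam.
\item[{\bf c.}] For $1\leq i<n$ the cap $\cap_i\in\textup{Hom}_{\cS}(n,n-2)$, which joins the inner points $i,i+1$, and the cup $\cup_i\in\textup{Hom}_{\cS}(n-2,n)$, which joins the outer points $i,i+1$. Their other arcs connect the two boundary circles, and no arc meets the seam. We put $e_i:=\cup_i\cap_i$.
\end{enumerate}
For an affine diagram $D$ we write $D^*$ for its reflection in the circle $|\zeta|=\frac32$.

An \emph{inner arc} is an arc with both endpoints on the inner circle, and \emph{outer arcs} are defined similarly. If an affine diagram has an inner arc, then it has one that cuts off an interval free of marked points. The diagram is therefore of the form
\begin{equation}\label{eq:factor}
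E'\cap_1\rho^r
\end{equation}
with $E'$ an affine diagram and $r\in\mathbb{Z}$.

An affine diagram is \emph{monic} if it has no inner arcs and no loops. For $k\geq 1$ an affine $(2k,2n)$-diagram without inner arcs is automatically monic. The monic $(2k,2k)$-diagrams are then the powers of $\rho$.

Let $\cD_{0,n}$ be the set of monic $(0,2n)$-diagrams. For $1\leq k\leq n$ let $\cD_{k,n}$ be a set of representatives of the monic $(2k,2n)$-diagrams modulo $D\sim D\rho$, with $\cD_{k,k}$ consisting of the identity. Each of the $n-k$ outer arcs of $D\in\cD_{k,n}$ cuts off an interval of the outer circle. Taking the initial points of these intervals is a bijection from $\cD_{k,n}$ to the set of $(n-k)$-element subsets of $\{1,\ldots,2n\}$, see \cite{GL}. Hence
\[
|\cD_{k,n}|=\binom{2n}{n-k}.
\]

\begin{definition}
The annular Gram matrix $G_{k,n}$ has rows and columns indexed by $\cD_{k,n}$, and the following entries.
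\begin{enumerate}
\item[{\bf a.}] For $k=0$, put $G_{0,n}(D,E):=d^lz^r$, where $E^*D=d^lX^r$.
\item[{\bf b.}] For $k\geq1$, put $G_{k,n}(D,E):=d^l$ if $E^*D=d^l\rho^r$ for some $l$ and $r$, and put $G_{k,n}(D,E):=0$ if $E^*D$ has an inner arc.
\end{enumerate}
\end{definition}

These are the Gram matrices of the cell modules of \cite{GL}, for noncontractible loop weight $z$ when $k=0$ and for twist parameter $1$ when $k\geq1$. We use the following special cases of the determinant formula of Graham and Lehrer \cite[\S3]{GL}. The first is the determinant of type $B$, see also \cite{MS,CP}.

\begin{theorem}[\cite{GL}]\label{thm:GL}
For $1\leq k\leq n$,
\[
\det G_{0,n}=\prod_{j=1}^n\bigl(T_j(d)^2-z^2\bigr)^{\binom{2n}{n-j}},\qquad
\det G_{k,n}=\prod_{j=k+1}^n\bigl(T_{2j}(d)-2\bigr)^{\binom{2n}{n-j}}.
\]
\end{theorem}

There is no ambiguity of sign here, because both sides are monic in $d$. Indeed, the diagonal entries of $G_{k,n}$ are $d^{n-k}$, and the other entries have lower degree in $d$.

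From now on a \emph{module} is a linear functor $N$ from the full subcategory of $\cS$ on the even integers to complex vector spaces. We write $Dv$ for the action of a morphism $D$ on $v\in N(2n)$. A \emph{pairing} between modules $N$ and $N'$ is a family of bilinear maps $\beta: N(2n)\times N'(2n)\to\C$. It is \emph{invariant} if
\[
\beta(Dv,v')=\beta(v,D^*v')
\]
for all affine diagrams $D$.

\section{The M\"obius module}\label{sec:mobius}

We realize the M\"obius band $\mathbb{M}$ as the quotient of $\mathbb{A}$ by the identification $\zeta\sim-\zeta$ on the inner circle. The image of the inner circle is the \emph{core}, or \emph{crosscap}. A simple closed curve in $\mathbb{M}$ is contractible, parallel to the boundary, or isotopic to the core.

A \emph{crossingless connection} is a system of $n$ disjoint arcs in $\mathbb{M}$ whose endpoints are the $2n$ marked points on $\partial\mathbb{M}$. Let $\Mb_n$ be the set of crossingless connections up to isotopy fixing $\partial\mathbb{M}$.

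\begin{definition}
The M\"obius module $M^x$ assigns to $2n$ the vector space with basis $\Mb_n$. An affine diagram acts on a connection by being attached to $\mathbb{M}$ as a collar. Each closed curve that arises is removed in exchange for a factor: $d$ if it is contractible, $z$ if it is parallel to the boundary, and $x$ if it is isotopic to the core. The module $M^y$ is defined in the same way with $y$ in place of $x$.
\end{definition}

Let $c_k\in\Mb_k$ be the image in $\mathbb{M}$ of the identity $(2k,2k)$-diagram. Its $i$th arc joins the points $i$ and $i+k$ through the crosscap. In particular $c_0$ is the empty connection.

\begin{proposition}\label{prop:presentation}
\begin{enumerate}
\item[{\bf (i)}] The vectors $v_k=c_k$ satisfy the relations
\begin{equation}\label{eq:relations}
\begin{aligned}
Xv_0&=zv_0,&\qquad \rho v_k&=v_k&&(k\geq1),\\
\cap_1v_1&=xv_0,&\cap_1v_k&=\cup_{k-1}v_{k-2}&&(k\geq2).
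\end{aligned}
\end{equation}
\item[{\bf (ii)}] The connections $Dc_k$, with $0\leq k\leq n$ and $D\in\cD_{k,n}$, are distinct and exhaust $\Mb_n$.
\item[{\bf (iii)}] Let $N$ be a module with vectors $v_k\in N(2k)$ satisfying \eqref{eq:relations}. Then there is a unique morphism of modules $M^x\to N$ sending $c_k$ to $v_k$ for all $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf (i)} Rotations of the inner circle commute with the antipodal map. The isotopy of $\mathbb{A}$ that turns the inner circle by one step, and fixes the outer circle, therefore descends to $\mathbb{M}$. This gives $\rho c_k=c_k$. The loop $Xc_0$ is parallel to the boundary. The loop $\cap_1c_1$ meets the core once, so it is one-sided and isotopic to the core.

Let $k\geq2$. The first two arcs of $c_k$ bound a strip that runs from the boundary interval $[1,2]$ through the crosscap to the boundary interval $[k+1,k+2]$. After capping, the strip can be retracted towards the second interval. This leaves a cup whose endpoints are now numbered $k-1$ and $k$. The other arcs form $c_{k-2}$, up to a rotation of the crosscap.

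{\bf (ii)} We first record a consequence of \eqref{eq:relations}:
\begin{itemize}
\item[$(*)$] If $E$ is an affine $(2k,2n)$-diagram, then $Ev_k$ is a scalar multiple of $Dv_l$ for some $l\leq k$ and $D\in\cD_{l,n}$.
\end{itemize}
If $k=0$ then $E=DX^r$, and if $k\geq1$ and $E$ is monic then $E=D\rho^r$, in both cases with $D\in\cD_{k,n}$. Otherwise $E$ has the form \eqref{eq:factor}. Then $Ev_k$ equals $xE'v_0$ or $E'\cup_{k-1}v_{k-2}$, and $(*)$ follows by induction on $k$.

A connection can be made transverse to the core, and can then be isotoped to the form $Ec_k$. By $(*)$ it is a multiple of some $Dc_l$. As $Dc_l$ is itself a connection, the two are equal.

In $Dc_k$ there are $k$ arcs that meet the core once, and these are nonseparating. Each of the other $n-k$ arcs cuts off a unique disc from $\mathbb{M}$. The boundary intervals of these discs are isotopy invariants, and they determine $k$ and $D$.

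{\bf (iii)} Let $N_0$ be the module with generators $v_k$ and defining relations \eqref{eq:relations}. By $(*)$ it is spanned by the vectors $Dv_k$ with $D\in\cD_{k,n}$. The morphism $N_0\to M^x$ provided by (i) maps this spanning family to a basis, by (ii). So it is an isomorphism.
\end{proof}

We say that $Dc_k$ has \emph{$k$ arcs through the crosscap}. By $(*)$, the connections with at most $k$ such arcs span a submodule $M^x_{\leq k}$. We set $M^x_{\leq-1}:=0$.

Gluing two copies of $\mathbb{M}$ by the identity map of the boundary gives a Klein bottle. Every simple closed curve on it is of one of the five types in the next definition.

\begin{definition}\label{def:form}
For $\mu,\nu\in\Mb_n$, draw $\mu$ on the first copy of $\mathbb{M}$ and $\nu$ on the second. Let $\langle\mu,\nu\rangle$ be the product of the weights of the resulting closed curves. The weight of a curve is
\begin{itemize}
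\item $d$ if it is contractible,
\item $z$ if it is parallel to the gluing circle,
\item $x$ if it is isotopic to the first core,
\item $y$ if it is isotopic to the second core,
\item $w$ if it is two-sided and nonseparating.
\end{itemize}
For $0\leq m\leq n$ let $\Delta_{n,m}$ be the determinant of the matrix $(\langle\mu,\nu\rangle)$, where $\mu$ and $\nu$ run over the elements of $\Mb_n$ with at most $m$ arcs through the crosscap.
\end{definition}

Thus $\Delta_n=\Delta_{n,n}$ is the determinant of type $\Mb$, and $\Delta_{n,1}$ is the determinant of type $(\Mb)_1$.

The bilinear extension of $\langle\cdot,\cdot\rangle$ is an invariant pairing between $M^x$ and $M^y$. Indeed, both $\langle D\mu,\nu\rangle$ and $\langle\mu,D^*\nu\rangle$ are read off from the Klein bottle in which the annulus carrying $D$ lies between the two bands. Gluing $c_k$ to itself gives $k$ curves, each of which meets both cores once. Hence
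\begin{equation}\label{eq:wk}
\langle c_k,c_k\rangle=w^k.
\end{equation}

\section{Arc insertion and lowest weight vectors}\label{sec:lowest}

The arc insertion functor $\cI:\cS\to\cS$ of \cite[\S6]{AS} adds to a diagram an arc that connects the two boundary circles and passes under the rest of the diagram. It satisfies $\cI(X)=A\rho+A^{-1}\rho^{-1}$. On $\textup{End}_{\cS}(n)$ with $n\geq1$ it satisfies
\[
\cI(\rho)=\rho(A+A^{-1}e_n),\qquad \cI(\rho^{-1})=(A^{-1}+Ae_n)\rho^{-1},\qquad \cI(e_i)=e_i\quad(i<n).
\]
Put $F_n:=\cI^n(X)\in\textup{End}_{\cS}(n)$. By induction, for $n\geq1$,
\begin{equation}\label{eq:F}
\begin{split}
F_n={}&A\rho(A+A^{-1}e_{n-1})\cdots(A+A^{-1}e_1)\\
&+A^{-1}(A^{-1}+Ae_1)\cdots(A^{-1}+Ae_{n-1})\rho^{-1}.
\end{split}
\end{equation}

As a diagram, $F_n$ is a noncontractible loop lying over $n$ radial strands. The loop can be slid over any diagram from the outer circle to the inner circle, so
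\[
F_nD=DF_m\qquad\text{for all }D\in\textup{Hom}_{\cS}(m,n).
\]
The elements $F_{2n}$ therefore define an endomorphism $F$ of the module $M^x$ that preserves every submodule. Put
\[
\lambda_0:=z,\qquad \lambda_k:=q^k+q^{-k}\quad(k\geq1).
\]
These numbers are distinct.

\begin{definition}
The $k$th lowest weight vector of $M^x$ and its norm are
\[
\tc_k:=\Bigl(\prod_{j=0}^{k-1}\frac{F-\lambda_j}{\lambda_k-\lambda_j}\Bigr)c_k\in M^x(2k),\qquad
\gamma_k:=\langle\tc_k,c_k\rangle.
\]
In particular $\tc_0=c_0$ and $\gamma_0=1$.
\end{definition}

\begin{lemma}\label{lem:lowest}
For $k\geq1$ the vector $\tc_k$ has the following properties, and is determined by them.
\begin{enumerate}
\item[{\bf (i)}] $\tc_k-c_k\in M^x_{\leq k-1}$.
\item[{\bf (ii)}] $\rho\,\tc_k=\tc_k$.
\item[{\bf (iii)}] $E\,\tc_k=0$ for every affine diagram $E$ with an inner arc.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:F}, the difference $F_{2k}-q^k\rho-q^{-k}\rho^{-1}$ is a linear combination of morphisms that factor through the object $2k-2$. Since $M^x(2k-2)=M^x_{\leq k-1}(2k-2)$ and $\rho c_k=c_k$, we get
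\[
(F-\lambda_k)c_k\in M^x_{\leq k-1}.
\]
This also holds for $k=0$. It implies (i). It also shows that $F-\lambda_k$ maps $M^x_{\leq k}$ into $M^x_{\leq k-1}$. Hence the operator $\Pi_k:=\prod_{j<k}(F-\lambda_j)$ annihilates $M^x_{\leq k-1}$.

Since $F$ commutes with all diagrams, we obtain (ii) and $\cap_1\Pi_kc_k=\Pi_k\cap_1c_k=0$. Now (iii) follows from \eqref{eq:factor}.

Let $v$ be the difference of two vectors with the three properties. Then $Fv=\lambda_kv$ by (ii), (iii) and \eqref{eq:F}, while $\Pi_kv=0$ by (i). So $v=0$.
\end{proof}

\begin{proposition}\label{prop:triangular}
For $0\leq m\leq n$,
\[
\Delta_{n,m}=\prod_{k=0}^m\gamma_k^{\binom{2n}{n-k}}\det G_{k,n}.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:lowest}(i), replacing the basis vectors $Dc_k$ of $M^x_{\leq m}(2n)$ by the vectors $D\tc_k$ is a unitriangular change of basis. So $\Delta_{n,m}$ is the determinant of the matrix with entries
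\[
\langle D\tc_k,Ec_l\rangle=\langle E^*D\,\tc_k,c_l\rangle\qquad(k,l\leq m,\ D\in\cD_{k,n},\ E\in\cD_{l,n}).
\]
If $l<k$, then $E^*D$ has more inner than outer points. It therefore has an inner arc, and the entry is zero. If $l=k$, the entry is $G_{k,n}(D,E)\gamma_k$. For $k\geq1$ this follows from Lemma \ref{lem:lowest}(ii),(iii), and for $k=0$ from $Xc_0=zc_0$. The matrix is thus block triangular with diagonal blocks $\gamma_kG_{k,n}$.
\end{proof}

\begin{example}\label{ex:small}
We compute the first two norms by hand. Put $p:=\cup_1c_0$ and $p':=\rho p$ in $M^x(2)$. Then $\cap_1p=dc_0$, $\cap_1p'=zc_0$ and $\langle p,c_1\rangle=\langle p',c_1\rangle=y$. Lemma \ref{lem:lowest} gives
\[
\tc_1=c_1-\frac{x}{d+z}(p+p'),\qquad \gamma_1=w-\frac{2xy}{d+z}.
\]

Six elements of $\Mb_2$ avoid the crosscap. Let $f$ be the sum of the two whose arcs are not nested, and let $g$ be the sum of the four whose arcs are nested. Both sums are invariant under $\rho$. We have
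\[
\cap_1f=dp+p',\qquad \cap_1g=(z+2)p+dp',\qquad \cap_1c_2=p,
\]
as well as $\langle f,c_2\rangle=2d$ and $\langle g,c_2\rangle=4z$. Hence
\[
\tc_2=c_2-\frac{df-g}{d^2-2-z},\qquad
\gamma_2=w^2-\frac{2d^2-4z}{d^2-2-z}=T_2(w)-\frac{2(2-z)}{T_2(d)-z}.
\]
Both values agree with \eqref{eq:gamma}.
\end{example}

\section{The spin modules}\label{sec:spin}

We recall the oriented loop representation \cite{BKW,PS} in the form in which we use it. Put $\alpha:=\sqrt{-1}\,A$, so that
\[
\alpha^2=-q,\qquad \alpha^2+\alpha^{-2}=d.
\]
For a sequence of signs $s=(s_1,\ldots,s_n)\in\{\pm1\}^n$ write $|s|:=s_1+\cdots+s_n$.

Let $\omega\in\C^*$, and let $H^\omega(2n)$ be the vector space with basis $\{|s\rangle\}_{s\in\{\pm1\}^{2n}}$. We write $v(s)$ for the coefficient of $|s\rangle$ in a vector $v$. View $\mathbb{A}$ as a flat cylinder, with the angle increasing to the right and the radius increasing upwards. Draw affine diagrams so that they are vertical at the boundary.

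An orientation of all components of an affine diagram gives each marked point a sign, namely $+$ if the orientation points upwards there and $-$ otherwise. The \emph{weight} of the orientation is $\alpha^r\omega^l$. Here $r\pi$ is the total clockwise turning angle of the components, and $l$ is the signed number of left-to-right crossings of the seam. For an affine diagram $D$ let the coefficient of $|t\rangle$ in $D|s\rangle$ be the sum of the weights of the orientations with inner signs $s$ and outer signs $t$.

Weights are invariant under isotopy and multiplicative under composition. The two orientations of a contractible loop contribute $\alpha^2+\alpha^{-2}=d$. So $H^\omega$ is a module. Put
\[
\kappa_{+-}:=\alpha,\qquad\kappa_{-+}:=\alpha^{-1},\qquad\kappa_{++}=\kappa_{--}:=0.
\]
The loop $X$ acts by $\omega+\omega^{-1}$, and
\begin{equation}\label{eq:spin}
\begin{split}
(\rho v)(s_1,\ldots,s_{2n})&=\omega^{s_1}v(s_2,\ldots,s_{2n},s_1),\\
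(\cap_iv)(s',s'')&=\sum_{\sigma,\sigma'}\kappa_{\sigma\sigma'}\,v(s',\sigma,\sigma',s''),\\
(\cup_iv)(s',\sigma,\sigma',s'')&=\kappa_{\sigma\sigma'}\,v(s',s''),
\end{split}
\end{equation}
where $s'$ has length $i-1$.

Reflect an oriented diagram and then reverse its orientation. This preserves the signs of the marked points and the turning angle, and it reverses the crossings of the seam. Therefore
\[
(v,v'):=\sum_sv(s)v'(s)
\]
is an invariant pairing between $H^\omega$ and $H^{\omega^{-1}}$.

The action of diagrams preserves $|s|$, which allows the following definition.

\begin{definition}
Put $\eta_0:=\eta$, and put $\eta_j:=1$ for $j\geq1$. For $j\geq0$ let
\[
H_j\subset H^{\eta_j^2}\qquad\text{and}\qquad H_j'\subset H^{\eta_j^{-2}}
\]
be the submodules spanned by the vectors $|s\rangle$ with $|s|=2j$.
\end{definition}

The space $H_j(2n)$ has dimension $\binom{2n}{n-j}$. It is zero for $j>n$.

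\begin{lemma}\label{lem:nolowest}
Let $0\leq j<k$. If $v\in H_j(2k)$ satisfies $\rho v=v$ and $\cap_iv=0$ for $1\leq i<2k$, then $v=0$.
\end{lemma}

\begin{proof}
The equations $\cap_iv=0$ say that $v(s',-,+,s'')=q\,v(s',+,-,s'')$. Every coefficient of $v$ is therefore a power of $q$ times the coefficient $v^\circ$ of the sequence consisting of $k+j$ plus signs followed by $k-j$ minus signs. Move the first plus sign of this sequence to the end. By \eqref{eq:spin} and $\rho v=v$ we get $v^\circ=\eta_j^2q^{k-j}v^\circ$. As $\eta_j^2q^{k-j}\neq1$, it follows that $v^\circ=0$.
\end{proof}

\section{The crosscap states}\label{sec:crosscap}

In this section we construct morphisms $M^x\to H_j$.

\begin{definition}
The $q$-oscillator algebra $\cO$ is the complex algebra with generators $a,\bar a,b$ and relations
\begin{equation}\label{eq:osc}
ba=q\,ab,\qquad \bar ab=q\,b\bar a,\qquad a\bar a=1+q^{-1}b^2,\qquad \bar aa=1+q\,b^2.
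\end{equation}
It is graded by $\deg a=1$, $\deg\bar a=-1$ and $\deg b=0$.
\end{definition}

By \eqref{eq:osc}, for $i\geq0$ the components of degree $i$ and $-i$ are $\C[b]a^i$ and $\bar a^i\C[b]$. The powers of $b$ are linearly independent. To see this, let $\cO$ act on a vector space with basis $(f_r)_{r\in\mathbb{Z}}$ by
\[
af_r=f_{r+1},\qquad bf_r=q^rf_r,\qquad \bar af_r=(1+q^{2r-1})f_{r-1}.
\]

We arrange the generators in a symmetric matrix,
\[
L_{++}:=a,\qquad L_{+-}=L_{-+}:=b,\qquad L_{--}:=\bar a.
\]
The entry $L_{\sigma\sigma'}$ has degree $(\sigma+\sigma')/2$. Since $\alpha^2=-q$, the four relations \eqref{eq:osc} are the four equations
\begin{equation}\label{eq:qdet}
\sum_{s_1,s_2}\kappa_{s_1s_2}L_{s_1t_1}L_{s_2t_2}=\kappa_{t_1t_2}\qquad(t_1,t_2\in\{\pm1\}).
\end{equation}

\begin{definition}
For $j\geq0$ we define a linear functional $\tau_j$ on $\cO$ that vanishes outside degree $j$.
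\begin{enumerate}
\item[{\bf a.}] For $j\geq1$, consider the algebra map $\cO\to\C[u^{\pm1}]$ with $a\mapsto u$, $\bar a\mapsto u^{-1}$ and $b\mapsto0$. Let $\tau_j(Y)$ be the coefficient of $u^j$ in the image of $Y$.
\item[{\bf b.}] For $j=0$, put
\begin{equation}\label{eq:tau}
\tau_0(b^r):=\frac{\alpha^r}{1-\xi q^r}\cdot
\begin{cases}\eta x&\text{if $r$ is odd},\\ 1-\xi&\text{if $r$ is even}.\end{cases}
\end{equation}
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:twisted}
For $j\geq0$, $Y\in\cO$ and $\sigma,\sigma'\in\{\pm1\}$,
\[
\tau_j(L_{\sigma\sigma'}Y)=\eta_j^{\sigma+\sigma'}\,\tau_j(YL_{\sigma\sigma'}).
\]
\end{lemma}

\begin{proof}
For $j\geq1$ this holds because $\C[u^{\pm1}]$ is commutative. Let $j=0$. We may assume that $L_{\sigma\sigma'}Y$ is homogeneous of degree zero. If $L_{\sigma\sigma'}=b$, then $Y\in\C[b]$ and the claim is clear.

It remains to treat $L_{\sigma\sigma'}=a$ with $Y=\bar ab^r$, and $L_{\sigma\sigma'}=\bar a$ with $Y=b^ra$. By \eqref{eq:osc},
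\[
a\bar ab^r=b^ra\bar a=b^r+q^{-1}b^{r+2},\qquad \bar ab^ra=q^r(b^r+qb^{r+2}).
\]
In both cases the claim becomes
\[
(1-\xi q^r)\,\tau_0(b^r)+q^{-1}(1-\xi q^{r+2})\,\tau_0(b^{r+2})=0.
\]
This follows from \eqref{eq:tau}, because $1+q^{-1}\alpha^2=0$.
\end{proof}

\begin{definition}
For $j,k\geq0$ the crosscap state $C_{j,k}\in H_j(2k)$ is the vector with coefficients
\begin{equation}\label{eq:state}
C_{j,k}(s,t):=\eta_j^{|s|}\,\tau_j\bigl(L_{s_1t_1}L_{s_2t_2}\cdots L_{s_kt_k}\bigr)\qquad(s,t\in\{\pm1\}^k).
\end{equation}
\end{definition}

The product in \eqref{eq:state} has degree $(|s|+|t|)/2$, so $C_{j,k}$ does lie in $H_j(2k)$. For $j\geq1$ the definition reduces to
\begin{equation}\label{eq:antipodal}
C_{j,k}=\sum_{s\in\{\pm1\}^k,\ |s|=j}|s,s\rangle.
\end{equation}

\begin{proposition}\label{prop:Phi}
For every $j\geq0$ there is a morphism of modules $\Phi_j:M^x\to H_j$ with $\Phi_j(c_k)=C_{j,k}$ for all $k$.
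\end{proposition}

\begin{proof}
By Proposition \ref{prop:presentation}(iii) it suffices to check the relations \eqref{eq:relations}.

The two relations that involve $z$ and $x$ take place in $H_j(0)$, which is zero for $j\geq1$. For $j=0$ we identify $H_0(0)$ with $\C$. Then $C_{0,0}=\tau_0(1)=1$, and $X$ acts by $\xi+\xi^{-1}=z$. Furthermore
\[
\cap_1C_{0,1}=(\alpha\eta+\alpha^{-1}\eta^{-1})\,\tau_0(b)
=(\alpha\eta+\alpha^{-1}\eta^{-1})\frac{\alpha\eta x}{1+\alpha^2\eta^2}=x.
\]

Let $k\geq1$ and put $Y:=L_{s_2t_2}\cdots L_{s_kt_k}$. Moving the first entry of $(s,t)$ to the end gives the sequence with halves $(s_2,\ldots,s_k,t_1)$ and $(t_2,\ldots,t_k,s_1)$. By \eqref{eq:spin}, the symmetry of $L$ and Lemma \ref{lem:twisted},
\[
\begin{split}
(\rho\,C_{j,k})(s,t)&=\eta_j^{2s_1}\,\eta_j^{|s|-s_1+t_1}\,\tau_j(YL_{t_1s_1})\\
&=\eta_j^{|s|}\,\eta_j^{s_1+t_1}\,\tau_j(YL_{s_1t_1})
=\eta_j^{|s|}\,\tau_j(L_{s_1t_1}Y)=C_{j,k}(s,t).
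\end{split}
\]

Finally let $k\geq2$. Only terms with $s_1+s_2=0$ contribute to $\cap_1C_{j,k}$. So \eqref{eq:qdet} gives
\[
\sum_{s_1,s_2}\kappa_{s_1s_2}C_{j,k}(s,t)=\kappa_{t_1t_2}\,C_{j,k-2}(s_3,\ldots,s_k,t_3,\ldots,t_k).
\]
In the sequence $(s_3,\ldots,s_k,t_1,\ldots,t_k)$ the entries $t_1,t_2$ occupy positions $k-1,k$. This equation is therefore $\cap_1C_{j,k}=\cup_{k-1}C_{j,k-2}$.
\end{proof}

Replacing $(\eta,x)$ by $(\eta^{-1},y)$ throughout, we obtain functionals $\tau_j'$, states $C_{j,k}'\in H_j'(2k)$ and morphisms $\Phi_j':M^y\to H_j'$.

\begin{remark}
For a general matrix $L$, equations \eqref{eq:qdet} and their transposes define the quantized coordinate ring of $SL_2$, and $\cO$ is its quotient by the relation $L_{+-}=L_{-+}$. In the proof above, \eqref{eq:qdet} lets a cap pass through the crosscap. The symmetry of $L$ accounts for the fact that an arc returns with its ends exchanged after it is carried once around the M\"obius band.
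\end{remark}

\section{The Gram determinant of type $\Mb$}\label{sec:main}

We first express the Klein bottle pairing in terms of the spin modules.

\begin{proposition}\label{prop:sectors}
For $\mu\in M^x(2n)$ and $\nu\in M^y(2n)$,
\[
\langle\mu,\nu\rangle=\sum_{j=0}^n\gamma_j\,\bigl(\Phi_j\mu,\Phi_j'\nu\bigr).
\]
\end{proposition}

\begin{proof}
The sum may be extended over all $j\geq0$, since $H_j(2n)=0$ for $j>n$. The difference $\beta$ of the two sides is then an invariant pairing between $M^x$ and $M^y$. The vectors $\tc_k$ generate $M^x$, so it suffices to show that $\beta(\tc_k,\nu)=0$ for all $k$ and all $\nu\in\Mb_k$.

If $\nu=Ec_l$ with $l<k$, then $\beta(\tc_k,\nu)=\beta(E^*\tc_k,c_l)=0$ by Lemma \ref{lem:lowest}(iii). The only other element of $\Mb_k$ is $c_k$.

For $j>k$ we have $\Phi_j\tc_k=0$ because $H_j(2k)=0$. For $j<k$ we have $\Phi_j\tc_k=0$ by Lemmas \ref{lem:lowest} and \ref{lem:nolowest}. The morphism $\Phi_k$ vanishes on $c_0,\ldots,c_{k-1}$, and hence on $M^x_{\leq k-1}$. Therefore
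\[
\Phi_k\tc_k=C_{k,k}=|+\cdots+\rangle,\qquad \Phi_k'c_k=|+\cdots+\rangle.
\]
We conclude that $\beta(\tc_k,c_k)=\gamma_k-\gamma_k=0$.
\end{proof}

To evaluate the sector $j=0$ we need a fact about traces on $q$-Weyl algebras.

\begin{lemma}\label{lem:weyl}
Let $\mathcal{W}$ be a complex algebra generated by elements $P,\bar P$ that satisfy
\[
\bar PP-1=q^2(P\bar P-1).
\]
Let $\theta$ be a linear functional on $\mathcal{W}$ with $\theta(YZ)=\theta(ZY)$ for all $Y,Z\in\mathcal{W}$. Then for $k\geq1$,
\[
\theta\bigl(T_k(P+\bar P)\bigr)=\theta(P^k)+\theta(\bar P^k).
\]
\end{lemma}

\begin{proof}
Put $h:=P\bar P-1$. Then
\[
P\bar P=1+h,\qquad\bar PP=1+q^2h,\qquad hP=q^2Ph,\qquad\bar Ph=q^2h\bar P.
\]
The two-sided ideal $J$ generated by $h$ is therefore spanned by the elements $P^ih^r$ and $\bar P^ih^r$ with $i\geq0$ and $r\geq1$. Modulo $J$ the elements $P$ and $\bar P$ are inverse to each other, so $T_k(P+\bar P)-P^k-\bar P^k\in J$. It remains to show that $\theta$ vanishes on $J$.

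For $i,r\geq1$ we have
\[
\theta(P^ih^r)=\theta(hP^ih^{r-1})=q^{2i}\,\theta(P^ih^r).
\]
Since $q$ is not a root of unity, $\theta(P^ih^r)=0$. In the same way $\theta(\bar P^ih^r)=0$.

For $r\geq0$ we have $\theta(P\bar Ph^r)=\theta(\bar Ph^rP)=q^{2r}\theta(\bar PPh^r)$, that is,
\[
(1-q^{2r+2})\,\theta(h^{r+1})=-(1-q^{2r})\,\theta(h^r).
\]
The right hand side vanishes for $r=0$. By induction $\theta(h^r)=0$ for all $r\geq1$.
\end{proof}

\begin{proposition}\label{prop:gamma}
For $k\geq1$, with $\varepsilon_k$ as in \eqref{eq:eps},
\[
\gamma_k=T_k(w)-\frac{2\varepsilon_k}{T_k(d)-(-1)^kz}.
\]
\end{proposition}

\begin{proof}
Consider the functional $\theta:=\tau_0\otimes\tau_0'$ on $\cO\otimes\cO$ and the elements
\[
P:=a\otimes a+b\otimes b,\qquad\bar P:=\bar a\otimes\bar a+b\otimes b.
\]
Note that $P+\bar P=\sum_{\sigma,\sigma'}L_{\sigma\sigma'}\otimes L_{\sigma\sigma'}$. In the pairing of $C_{0,l}$ with $C_{0,l}'$ the factors $\eta^{|s|}$ and $\eta^{-|s|}$ from \eqref{eq:state} cancel. Hence
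\[
(C_{0,l},C_{0,l}')=\theta\bigl((P+\bar P)^l\bigr)\qquad(l\geq0).
\]
For $j\geq1$, formula \eqref{eq:antipodal} shows that $(C_{j,l},C_{j,l}')=[u^j](u+u^{-1})^l$, where $[u^j]$ denotes the coefficient of $u^j$.

Now apply Proposition \ref{prop:sectors} to $\mu=\nu=c_l$ and use \eqref{eq:wk}. We find that
\[
f(w)=\theta\bigl(f(P+\bar P)\bigr)+\sum_{j\geq1}\gamma_j\,[u^j]f(u+u^{-1})
\]
holds for every monomial $f$, and hence for every polynomial $f$. The choice $f=T_k$ gives
\begin{equation}\label{eq:gammatrace}
\gamma_k=T_k(w)-\theta\bigl(T_k(P+\bar P)\bigr).
\end{equation}

We check the hypotheses of Lemma \ref{lem:weyl} for the subalgebra generated by $P$ and $\bar P$. The twists of $\tau_0$ and $\tau_0'$ in Lemma \ref{lem:twisted} are inverse to each other. So $\theta(YZ)=\theta(ZY)$ whenever $Z\in\cO\otimes\cO$ and $Y$ is one of $a\otimes a$, $\bar a\otimes\bar a$, $b\otimes b$. It follows that $\theta$ is a trace on the subalgebra. Next, \eqref{eq:osc} gives
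\[
\begin{split}
P\bar P-1&=q^{-1}(b^2\otimes1+1\otimes b^2)+(1+q^{-2})\,b^2\otimes b^2+ab\otimes ab+b\bar a\otimes b\bar a,\\
\bar PP-1&=q\,(b^2\otimes1+1\otimes b^2)+(1+q^2)\,b^2\otimes b^2+q^2(ab\otimes ab+b\bar a\otimes b\bar a).
\end{split}
\]
Thus $\bar PP-1=q^2(P\bar P-1)$, and the lemma applies.

In the expansion of $P^k$ every term other than $b^k\otimes b^k$ has positive degree in the first tensor factor, so $\theta$ vanishes on it. The same holds for $\bar P^k$, with negative degrees. Therefore
\[
\theta\bigl(T_k(P+\bar P)\bigr)=2\,\tau_0(b^k)\,\tau_0'(b^k).
\]
We have $(\eta x)(\eta^{-1}y)=xy$ and $(1-\xi)(1-\xi^{-1})=2-z$. So \eqref{eq:tau} gives
\[
\tau_0(b^k)\,\tau_0'(b^k)=\frac{(-q)^k\varepsilon_k}{(1-\xi q^k)(1-\xi^{-1}q^k)}
=\frac{(-1)^k\varepsilon_k}{q^k+q^{-k}-z}=\frac{\varepsilon_k}{T_k(d)-(-1)^kz}.
\]
Substituting this in \eqref{eq:gammatrace} completes the proof.
\end{proof}

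\begin{theorem}\label{thm:main}
For $0\leq m\leq n$ the following identity holds in $\mathbb{Z}[d,w,x,y,z]$:
\[
\begin{split}
\Delta_{n,m}={}&\prod_{k=1}^m\Bigl[\bigl(T_k(d)+(-1)^kz\bigr)
\Bigl(\bigl(T_k(d)-(-1)^kz\bigr)T_k(w)-2\varepsilon_k\Bigr)\Bigr]^{\binom{2n}{n-k}}\\
&\times\prod_{k=m+1}^n\bigl(T_k(d)^2-z^2\bigr)^{\binom{2n}{n-k}}
\ \prod_{k=2}^n\bigl(T_{2k}(d)-2\bigr)^{\min(k-1,m)\binom{2n}{n-k}}.
\end{split}
\]
\end{theorem}

\begin{proof}
Insert Theorem \ref{thm:GL} and Proposition \ref{prop:gamma} into Proposition \ref{prop:triangular}. For $1\leq k\leq m$ the factor $T_k(d)^2-z^2$ of $\det G_{0,n}$ occurs with the same exponent as $\gamma_k$, and
\[
\bigl(T_k(d)^2-z^2\bigr)\gamma_k=\bigl(T_k(d)+(-1)^kz\bigr)\Bigl(\bigl(T_k(d)-(-1)^kz\bigr)T_k(w)-2\varepsilon_k\Bigr).
\]
The factor $(T_{2k}(d)-2)^{\binom{2n}{n-k}}$ occurs once in $\det G_{i,n}$ for each $i$ with $1\leq i\leq\min(k-1,m)$. This proves the identity at our algebraically independent values of $d,w,x,y,z$, and hence as an identity of polynomials.
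\end{proof}

\begin{corollary}
Let $n\geq1$.
\begin{enumerate}
\item[{\bf (i)}] Chen's formula \eqref{eq:chen} for the Gram determinant of type $\Mb$ holds.
\item[{\bf (ii)}] The Gram determinant of type $(\Mb)_1$ is
\[
\Bigl[(d-z)\bigl((d+z)w-2xy\bigr)\Bigr]^{\binom{2n}{n-1}}
\prod_{k=2}^n\Bigl[\bigl(T_k(d)^2-z^2\bigr)\bigl(T_{2k}(d)-2\bigr)\Bigr]^{\binom{2n}{n-k}},
\]
as conjectured by Ibarra and Montoya-Vega.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $m=n$ and $m=1$ in Theorem \ref{thm:main}.
\end{proof}

Proposition \ref{prop:sectors} factors the Gram matrix itself, and not only its determinant. It therefore also gives the rank wherever the annular determinants do not vanish.

\begin{corollary}
Let $d,w,x,y,z$ be arbitrary complex numbers such that $T_k(d)^2\neq z^2$ for $1\leq k\leq n$ and $T_{2k}(d)\neq2$ for $2\leq k\leq n$. Then the kernel of the matrix $(\langle\mu,\nu\rangle)_{\mu,\nu\in\Mb_n}$ has dimension $\sum_k\binom{2n}{n-k}$. The sum is over those $k\in\{1,\ldots,n\}$ for which
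\[
\bigl(T_k(d)-(-1)^kz\bigr)T_k(w)=2\varepsilon_k.
\]
\end{corollary}

\begin{proof}
We first take generic parameters, as in Section \ref{sec:annulus}. Let $\Phi$ and $\Phi'$ be the matrices of $\bigoplus_{j\leq n}\Phi_j$ and $\bigoplus_{j\leq n}\Phi_j'$ on $M^x(2n)$ and $M^y(2n)$. They are square. By Proposition \ref{prop:sectors} the Gram matrix equals $\Phi^{\mathsf{T}}\Gamma\Phi'$, where $\Gamma$ is diagonal and has the entry $\gamma_j$ with multiplicity $\binom{2n}{n-j}$. Each $\gamma_j$ is nonzero, so Proposition \ref{prop:triangular} gives
\[
\det\Phi\,\det\Phi'=\prod_{k=0}^n\det G_{k,n}.
\]

Both equations are identities of rational functions in $A,\eta,w,x,y$ over $\mathbb{Q}(\sqrt{-1})$. The only denominators that occur in $\Phi$, $\Phi'$ and $\Gamma$ are powers of $A$ and $\eta$ and the factors $1-\xi^{\pm1}q^r$ with $1\leq r\leq n$.

Now choose $A,\eta\in\C^*$ that give the prescribed values of $d$ and $z$. The denominators do not vanish, since
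\[
(1-\xi q^r)(1-\xi^{-1}q^r)=q^r\bigl((-1)^rT_r(d)-z\bigr)\neq0.
\]
So both identities can be specialized. By Theorem \ref{thm:GL} and the hypotheses, $\Phi$ and $\Phi'$ remain invertible. The Gram matrix then has the same rank as $\Gamma$, and Proposition \ref{prop:gamma} gives the result.
\end{proof}

\end{document}
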